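\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\title{Resolutions of stable and matroidal ideals inside products of exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Peeva and
  Sk\"oldberg that the minimal resolutions of stable and of matroidal
  ideals carry DGA structures. The resolution is found as a subalgebra of
  a product of exterior algebras, so associativity needs no verification.
  The argument also applies to polymatroidal ideals.
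\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ denotes the polynomial ring $k[x_1,\dots,x_n]$ over an
arbitrary field $k$, and a DGA is a unital, associative, graded commutative
differential graded algebra in which odd elements square to zero.
Sk\"oldberg~\cite[Theorem 4]{Sko} proved that the minimal free resolution of
$S/I$ is a DGA whenever $I$ is a stable ideal or a squarefree matroidal
ideal; the stable case goes back to Peeva~\cite{Pee}. Peeva defines a product
by formulas on the Eliahou--Kervaire resolution. Sk\"oldberg obtains the
resolution and a contracting homotopy from algebraic Morse theory, defines
the product recursively from the homotopy, and deduces associativity from a
series of lemmas on the terms that can occur in a product.

In this paper we prove the same theorem by working in the opposite order.
We first write down a DGA whose homology is $S/I$ for a trivial reason, and
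then use a single three-term relation to see that it is free and minimal.
No description of the resolution or of its differential is assumed, and
apart from the basic properties of closure in a matroid we use no earlier
result. We end with an extension to polymatroidal ideals, which we have not
seen stated elsewhere, and with an example.

Several ingredients have precedents. The indexing of our basis and the
function $b$ below are those of Eliahou and Kervaire~\cite{EK} and of Herzog
and Takayama~\cite{HT}, and the notation $\crit$ is Sk\"oldberg's. The
three-term relation, and its use in rewriting products, are modelled on the
Orlik--Solomon algebra~\cite{OS}. Our algebra is a homomorphic image of the
Taylor resolution with Gemeda's product~\cite{Gem}. Katth\"an~\cite{Kat}
showed that every multigraded minimal DGA resolution of a squarefree
monomial ideal is such an image, and quotients of the Taylor algebra by Morse
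matchings are studied in~\cite{GMP,BCM}. What we add is an explicit target
for the homomorphism, in which both the relations and the independence of the
basis can be read off coordinate by coordinate.

\section{Ideals with admissible critical sets}

Let $I$ be a monomial ideal and $G$ its set of minimal monomial generators.
We leave aside the trivial cases $I=0$ and $I=S$. The exponent of $x_j$ in a
monomial $m$ is written $m_j$. Monomials are ordered lexicographically,
without regard to degree: $g>h$ means that $g_j>h_j$ at the first index $j$
where $g$ and $h$ differ.

\begin{Def}
  Suppose that each $w\in G$ is assigned a set
  $\crit(w)\subseteq\{1,\dots,n\}$. For a monomial $m$, put
  \[
    \pi_w(m)=\min\{\,j\in\crit(w)\mid m_j>w_j\,\},
    \qquad \min\emptyset=\infty .
  \]
  The sets $\crit(w)$ are \emph{admissible} if the following hold.
  \begin{enumerate}
  \item[(A)] If $g>h$ in $G$, then the first index where $g$ and $h$ differ
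    belongs to $\crit(h)$.
  \item[(B)] Every monomial $m\in I$ has a divisor $b(m)\in G$ such that
    $\pi_w(b(m))=\pi_w(m)$ for all $w\in G$.
  \end{enumerate}
\end{Def}

A divisor $g$ of $m$ always satisfies $\pi_w(g)\geq\pi_w(m)$. So a generator
$g$ dividing $m$ can serve as $b(m)$ provided that $g_l>w_l$ whenever
$l=\pi_w(m)$ is finite. This is how we will check (B).

Write $\max(m)$ for the largest index of a variable dividing $m$. The ideal
$I$ is \emph{stable} if $x_im/x_{\max(m)}\in I$ for all monomials $m\in I$
and all $i<\max(m)$.

\begin{Lem}\label{lem:stable}
  For a stable ideal, the sets $\crit(w)=\{1,\dots,\max(w)-1\}$ are
  admissible.
\end{Lem}

\begin{proof}
  If $g>h$ first differ at an index $j\geq\max(h)$, then $h$ divides $g$.
  This cannot happen in $G$, so (A) holds.

  For (B), write $m=x_{i_1}\cdots x_{i_r}$ with $i_1\leq\dots\leq i_r$, let
  $g=x_{i_1}\cdots x_{i_s}$ be the shortest initial segment lying in $I$, and
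  put $t=i_s$. Then $g/x_t\notin I$. Nor is $g/x_i$ in $I$ for any $i<t$,
  since stability would then give $g/x_t\in I$. Hence $g\in G$. Suppose that
  $l=\pi_w(m)$ is finite and $g_l\leq w_l$. Then $g_l<m_l$, so $t\leq l$.
  Every $i<l$ lies in $\crit(w)$, so $g_i\leq m_i\leq w_i$ for these $i$.
  Thus $g$ divides $w$, and it does so properly because $t\leq l<\max(w)$.
  This contradicts $w\in G$.
\end{proof}

The ideal $I$ is \emph{squarefree matroidal} if its minimal generators are
squarefree and their supports are the bases of a matroid on $\{1,\dots,n\}$.
We identify a squarefree monomial with its support, and write $\cl$ for
closure in the matroid.

\begin{Lem}\label{lem:matroid}
  For a squarefree matroidal ideal, the sets
  $\crit(w)=\{\,j\mid j\notin\cl(w\cap[1,j])\,\}$ are admissible.
\end{Lem}

\begin{proof}
  If $g>h$ first differ at $j$, then $j\in g$ and
  $h\cap[1,j]=g\cap[1,j-1]$. Since $g$ is independent, (A) follows.

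  For (B), let $X=\supp m$ and take the greedy basis
  \[
    g=\{\,j\in X\mid j\notin\cl(X\cap[1,j-1])\,\}.
  \]
  This set is independent and spans $X$, which contains a basis, so $g\in G$.
  As $\crit(w)$ is disjoint from $w$, we have $\pi_w(m)=\min(X\cap\crit(w))$.
  Suppose that this is a finite number $l$. Each $i\in X$ with $i<l$ lies
  outside $\crit(w)$, and therefore in $\cl(w\cap[1,l])$, whereas $l$ does
  not lie in this closure. Hence $l\notin\cl(X\cap[1,l-1])$, so
  $g_l=1>0=w_l$.
\end{proof}

\section{The algebra}

We now fix an ideal $I$ with admissible critical sets. Let $\Lambda$ be the
exterior algebra over $k$ on elements $e_1,\dots,e_n,e_\infty$ of degree one,
made into a DGA by setting $\partial e_i=1$ for all $i$. Let
$A=\prod_{w\in G}\Lambda$, a DGA under coordinatewise operations. Each
monomial $m\in I$ gives an element of degree one,
\[
  [m]=\bigl(e_{\pi_w(m)}\bigr)_{w\in G}\in A .
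\]
We have $\partial[m]=1$, and condition (B) says that $[m]=[b(m)]$.

For any monomial $m$, let $A(m)$ be the unital $k$-subalgebra of $A$ generated
by the elements $[g]$ with $g\in G$ dividing $m$. It is closed under
$\partial$, and $A(m)A(m')\subseteq A(mm')$. Consequently
\[
  F=\bigoplus_{m} m\otimes A(m)\;\subseteq\; S\otimes_k A,
\]
where the sum runs over all monomials, is a sub-DGA of $S\otimes_k A$ with
$F_0=S$. It is multigraded, with $m\otimes A(m)$ in multidegree $m$.

\begin{Lem}\label{lem:exact}
  We have $H_0(F)=S/I$, and $H_p(F)=0$ for $p>0$.
\end{Lem}

\begin{proof}
  If $m\notin I$, then $A(m)=k$. If $m\in I$, choose $g\in G$ dividing $m$.
  Every cycle $z\in A(m)$ equals $\partial([g]z)$, so $A(m)$ is exact.
\end{proof}

Only one relation in $A$ will be needed. Before stating it we record that, by
the definition of $\pi_w$ and by (A),
\begin{equation}\label{eq:finite}
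  \pi_w(w)=\infty,\quad\text{and}\quad
  \pi_w(m)<\infty\ \text{ if $m$ is divisible by a generator $g>w$.}
\end{equation}

\begin{Lem}\label{lem:relation}
  Let $h\in G$ and $j\in\crit(h)$, and put $g'=b(x_jh)$. Then $g'>h$ and
  $\deg g'\leq\deg h$. If $g\in G$ is greater than $h$ and first differs from
  it at $j$, then
  \begin{equation}\label{eq:relation}
    [g][h]=[g'][h]+[g][g'].
  \end{equation}
\end{Lem}

\begin{proof}
  Since $\pi_{g'}(x_jh)=\pi_{g'}(g')=\infty$, we get $g'\geq h$ from
  \eqref{eq:finite}, and $g'\neq h$ because $\pi_h(g')=\pi_h(x_jh)=j$. As
  $x_jh\notin G$, its divisor $g'$ is proper, so $\deg g'\leq\deg h$.

  Let $w\in G$, and suppose that $\pi_w(x_jh)\neq\pi_w(h)$. Then
  $\pi_w(x_jh)=j$. The monomial $g$ agrees with $x_jh$ before $j$ and has
  $g_j\geq h_j+1$, so $\pi_w(g)=j$ too. Thus in every coordinate $w$, one of
  the two factors of
  \[
    ([g]-[x_jh])\,([h]-[x_jh])
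  \]
  vanishes. The product is therefore zero, and expanding it gives
  \eqref{eq:relation}.
\end{proof}

\section{The minimal resolution}

It remains to find a basis of $F$. For $h\in G$ and
$\sigma=\{j_1<\dots<j_p\}\subseteq\crit(h)$, where $p\geq0$, put
$x_\sigma=x_{j_1}\cdots x_{j_p}$ and
\[
  a(h,\sigma)=[x_{j_1}h]\cdots[x_{j_p}h]\,[h].
\]
Since $[x_jh]=[b(x_jh)]$, this element belongs to $A(hx_\sigma)$.

\begin{Lem}\label{lem:independent}
  The elements $a(h,\sigma)$ are linearly independent over $k$.
\end{Lem}

\begin{proof}
  Given a non-trivial linear combination, let $w$ be the smallest generator
  occurring in it, and look at the coordinate $w$. There $a(w,\sigma)$ has the
  entry $e_{j_1}\cdots e_{j_p}e_\infty$, and these entries are distinct basis
  monomials of $\Lambda$. By \eqref{eq:finite}, the entry of $a(h,\sigma)$ for
  $h>w$ does not involve $e_\infty$. So the combination is non-zero.
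\end{proof}

\begin{Lem}\label{lem:span}
  Fix a monomial $m$ and an integer $d$, and let $H$ be the set of those
  $g\in G$ that divide $m$ and have degree at most $d$. For $p\geq0$, any
  product of $p+1$ elements $[g]$ with $g\in H$ is a linear combination of
  elements $a(h,\sigma)$ with $h\in H$, $|\sigma|=p$ and $hx_\sigma\mid m$.
\end{Lem}

\begin{proof}
  We use descending induction on the smallest generator $h$ that occurs in the
  product. The factors anticommute and square to zero, so we may assume that
  the product is $[g_1]\cdots[g_p][h]$ with generators $g_1,\dots,g_p$ greater
  than $h$. Let $j_i$ be the first index where the generator $g_i$ differs from
  $h$. Then $j_i\in\crit(h)$ by (A), and $x_{j_i}h$ divides $\lcm(g_i,h)$,
  hence $m$. By Lemma~\ref{lem:relation}, $g_i'=b(x_{j_i}h)$ lies in $H$ and is
  greater than $h$.

  Using \eqref{eq:relation}, replace each $[g_i]$ in turn by
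  $[g_i']=[x_{j_i}h]$. Each replacement changes the product by a product of
  $p+1$ factors that all come from elements of $H$ greater than $h$, and to
  this the induction hypothesis applies. We are left with
  $[x_{j_1}h]\cdots[x_{j_p}h][h]$. This is zero if two of the $j_i$ coincide.
  Otherwise it is $\pm a(h,\sigma)$ with $\sigma=\{j_1,\dots,j_p\}$, and
  $hx_\sigma=\lcm(h,x_{j_1}h,\dots,x_{j_p}h)$ divides $m$.
\end{proof}

\begin{Thm}\label{thm:general}
  If $I$ has admissible critical sets, then the DGA $F$ is the minimal free
  resolution of $S/I$. An $S$-basis is given by $1$ and the elements
  \[
    f(h,\sigma)=hx_\sigma\otimes a(h,\sigma)\in F_{|\sigma|+1},
    \qquad h\in G,\quad\sigma\subseteq\crit(h).
  \]
\end{Thm}

\begin{proof}
  By Lemma~\ref{lem:independent}, and Lemma~\ref{lem:span} with $d=\deg m$, the
  element $1$ and the $a(h,\sigma)$ with $hx_\sigma\mid m$ form a $k$-basis of
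  $A(m)$, for every $m$. This says precisely that $F$ is $S$-free on the stated
  basis. By Lemma~\ref{lem:exact} it resolves $S/I$.

  For minimality, note first that $\partial f(h,\emptyset)=h$. Let
  $|\sigma|=p\geq1$. By Lemma~\ref{lem:relation}, every factor of $a(h,\sigma)$
  is of the form $[g]$ for a generator $g\mid hx_\sigma$ with
  $\deg g\leq\deg h$, and $\partial a(h,\sigma)$ is a signed sum of products of
  $p$ of these factors. Lemma~\ref{lem:span} now shows that
  $\partial f(h,\sigma)$ is a $k$-linear combination of terms
  \[
    \frac{hx_\sigma}{h'x_{\sigma'}}\,f(h',\sigma'),
    \qquad \deg h'\leq\deg h,\quad|\sigma'|=p-1 .
  \]
  Each of these monomial coefficients has positive degree.
\end{proof}

\begin{Thm}[Peeva, Sk\"oldberg]\label{thm:main}
  If $I$ is a stable ideal or a squarefree matroidal ideal, then the minimal
  free resolution of $S/I$ admits a multigraded DGA structure.
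\end{Thm}

\begin{proof}
  Combine Theorem~\ref{thm:general} with Lemmas~\ref{lem:stable}
  and~\ref{lem:matroid}.
\end{proof}

This completes the proof we set out to give. We add one further application
of Theorem~\ref{thm:general}. A \emph{discrete polymatroid}~\cite{HH} can be
viewed as a finite non-empty set $P$ of monomials, closed under taking
divisors, with the following property: for $u,v\in P$ with $\deg u<\deg v$
there is an $i$ such that $u_i<v_i$ and $x_iu\in P$. It follows that the
elements of $P$ that are maximal, under divisibility, among those dividing a
given monomial all have the same degree. The ideal generated by the maximal
elements of $P$ is called \emph{polymatroidal}.

\begin{Cor}
  If $I$ is polymatroidal, then the minimal free resolution of $S/I$ admits a
  multigraded DGA structure.
\end{Cor}

\begin{proof}
  Write $m_{<j}$ and $m_{\leq j}$ for the parts of $m$ in the variables of
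  index $<j$ and $\leq j$, and put
  $\crit(w)=\{\,j\mid x_jw_{\leq j}\in P\,\}$. If $g>h$ in $G$ first differ at
  $j$, then $x_jh_{\leq j}$ divides $g$, which gives (A).

  For (B), let $g$ be the lexicographically greatest element of $P$ dividing
  $m\in I$. It is maximal among the elements of $P$ dividing $m$, so $g\in G$.
  Suppose that $l=\pi_w(m)$ is finite, and put $y=x_l^{w_l+1}$ and
  $v=\lcm(m_{<l},w_{<l})$. By the minimality of $l$, the monomial $w_{<l}$ is
  maximal among the elements of $P$ dividing $v$. Extend $g_{<l}$ to another
  such maximal element $u$, so that $\deg u=\deg w_{<l}$, and then extend $u$ to
  an element $u'$ that is maximal among the elements of $P$ dividing $yv$. The
  maximality of $u$ shows that $u'/u$ divides $y$. Since $yw_{<l}\in P$ divides
  $yv$, we have $\deg u'\geq\deg(yu)$, and so $u'=yu$. Thus $yg_{<l}$ belongs to
  $P$ and divides $m$, and the choice of $g$ forces $g_l>w_l$.
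\end{proof}

To close, we compute the product for the ideal that Sk\"oldberg takes from the
Fano matroid.

\begin{Ex}
  Let $I$ be generated by $u=x_1x_2x_4$, $v=x_1x_3x_4$ and $w=x_2x_3x_4$. Then
  $\crit(u)=\emptyset$, $\crit(v)=\{2\}$ and $\crit(w)=\{1\}$, while
  $b(x_2v)=b(x_1w)=u$. With the coordinates in the order $u,v,w$,
  \[
    [u]=(e_\infty,e_2,e_1),\qquad
    [v]=(e_\infty,e_\infty,e_1),\qquad
    [w]=(e_\infty,e_2,e_\infty).
  \]
  Multiplying coordinatewise, we find
  \begin{align*}
    [u][v]&=(0,\,e_2e_\infty,\,0)=a(v,\{2\}),\\
    [u][w]&=(0,\,0,\,e_1e_\infty)=a(w,\{1\}),\\
    [v][w]&=(0,\,e_\infty e_2,\,e_1e_\infty)=a(w,\{1\})-a(v,\{2\}).
  \end{align*}
  Writing $f_h$ for $f(h,\emptyset)$, we therefore have
  \begin{align*}
    f_uf_v&=x_1x_4\,f(v,\{2\}),\\
    f_uf_w&=x_2x_4\,f(w,\{1\}),\\
    f_vf_w&=x_3x_4\,f(w,\{1\})-x_3x_4\,f(v,\{2\}),
  \end{align*}
  in agreement with \cite[Example 1]{Sko}.
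\end{Ex}

\end{document}
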